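\documentclass{article}

\usepackage{amsmath,amssymb}

\def\Pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\vskip 0.15cm}
\def\Aut{{\rm Aut}}
\def\G{{\mathfrak B}}
\def\h{{\mathfrak h}}
\def\I{{\cal I}}
\def\Z{{\bf Z}}
\def\tw{{\rm tw}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The Symmetries of the $\Z_2$-Orbifolds of\\ Unimodular Lattices without Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every even unimodular lattice $L$ without roots of rank $n\geq 32$, we
determine the automorphism group of the $\Z_2$-orbifold of the lattice vertex
operator algebra $V_L$, and we prove that the orbifold determines $L$.
The group is $2^{1+n}.(O(L)/\{\pm1\})$ unless $L$ comes from a binary code, in
which case it is generated by this group and the triality automorphisms.
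\end{abstract}


\section{Introduction}

The construction which turns the Leech lattice into the Moonshine
module~\cite{FLM} can be applied to any positive definite even unimodular
lattice $L$~\cite{DGM96}. The result is a holomorphic vertex operator algebra
$$V(L)=V_L^+\oplus V_L^{\tw}$$
whose central charge is the rank $n$ of $L$. We assume throughout that $L$ has
no roots, which is equivalent to $V(L)_1=0$. Let $z$ be the involution acting by
$+1$ on the first summand and by $-1$ on the second. Its centralizer is a group
$C=2^{1+n}.(O(L)/\{\pm1\})$.

A {\it cross\/} of $L$ is a class in $L/2L$ containing $2n$ vectors of norm~$8$.
Dolan, Goddard and Montague~\cite{DGM90,DGM96} showed that a cross gives rise to
a {\it triality\/} automorphism of $V(L)$ outside $C$. Two questions remain. Can
$V(L)$ have further symmetries? Can different lattices have isomorphic
orbifolds? We answer both.

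\begin{thm}\label{main}
Let $L$ be an even unimodular lattice without roots of rank $n\geq 32$, and let
$G=\Aut(V(L))$.
\begin{itemize}
\item[\rm(a)] If $L'$ is an even unimodular lattice with $V(L')\cong V(L)$, then
$L'\cong L$.
\item[\rm(b)] The group $G$ is generated by $C$ and one triality automorphism for
each cross of $L$. In particular, $G=C$ if and only if $L$ has no cross.
\item[\rm(c)] The conjugates of $z$ generate an elementary abelian normal
subgroup $Z$ of $G$. If $n\geq 40$ and $|Z|=2^r$, then $L$ has $2^{r-1}-1$
crosses, $|G:C|=2^r-1$, and $G$ induces ${\rm GL}_r(2)$ on~$Z$.
\end{itemize}
\end{thm}

For $n=32$, the algebras $V(L)$ are extremal in the sense of~\cite{Ho-dr}. There
are more than $10^7$ lattices without roots of this rank~\cite{King}. Those with
a cross are the lattices attached to the five doubly-even self-dual $[32,16,8]$
codes~\cite{CP,KV}. Hence we obtain:

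\begin{cor}
There are more than ten million pairwise non-isomorphic extremal vertex operator
algebras of central charge $32$. With five exceptions, the algebra $V(L)$ of
central charge $32$ has automorphism group $2^{1+32}.(O(L)/\{\pm1\})$.
\end{cor}

For the Leech lattice, $G$ is the Monster~\cite{FLM,Ti}; by~(c), this is the only
case in which $G$ is simple. Orbifolds of the other Niemeier lattices were
treated by Shimakura~\cite{Sh18}, and the automorphism groups of all holomorphic
vertex operator algebras of central charge $24$ with $V_1\neq0$ are described
in~\cite{BLS}. The closest earlier result is Shimakura's theorem~\cite{Sh14}
that $G=2^{27}.E_6(2)$ for the Barnes--Wall lattice of rank~$32$. To our
knowledge, this was the only lattice of that rank for which $G$ had been
determined. For the subalgebra $V_L^+$, both questions were answered
in~\cite{Sh04,Sh12a}. For $n\geq40$, our argument is short and close in spirit
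to those two papers. The difficulty lies in rank $32$, where $V_L^{\tw}$
contributes $2^{16}$ dimensions to the Griess algebra.

\smallskip

Our method comes from H\"ohn's determination of the automorphism group of the
shorter Moonshine module~\cite{Ho}. He attaches to each idempotent of central
charge $\frac12$ its Miyamoto involution, identifies this involution by
splitting the Griess algebra under an involution centralizer, and then shows
that the Griess algebra controls all automorphisms. We proceed in two
corresponding steps. The first shows, for $n=32$, that an idempotent of central
charge $\frac12$ outside $V_L^+$ produces a cross of $L$. Since no character
table is available, we use Sakuma's theorem and a count of roots. The second
step uses the idempotents to compare any two realizations of $V(L)$ as an
orbifold. Both are carried out in Section~2, after we have collected the
necessary facts here.

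\bigskip

Put $\h={\bf C}\otimes L$. The irreducible $V_L^+$-modules are $V_L^+$, $V_L^-$
and two modules of twisted type with lowest weights $\frac n{16}$ and
$\frac n{16}+\frac12$~\cite{AD}. The twisted one with integral weights is
$V_L^{\tw}$. Since only $V_L^-$ has lowest weight $1$, every isomorphism
$V_L^+\to V_{L'}^+$ extends to an isomorphism $V_L\to V_{L'}$. It therefore
induces an isometry $L\to L'$, unique up to sign (cf.~\cite{Sh04,Sh12a}). This
gives the structure
$$C=Q.(O(L)/\{\pm1\}),$$
where $Q$ is extraspecial with center $\la z\ra$ and $Q/\la z\ra=L/2L$. An
element of $Q$ over $\lambda+2L$ multiplies the part of $V_L^+$ of momentum
$\pm\alpha$ by $(-1)^{(\lambda,\alpha)}$. Elements over $\lambda+2L$ and
$\mu+2L$ have commutator $z^{(\lambda,\mu)}$.

If $f$ and $f'\neq\pm f$ are congruent modulo $2L$ and have norm $8$, then
$(f\pm f')/2$ have norm at least $4$, so $(f,f')=0$. Thus the norm $8$ vectors
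of a cross are $\pm f_1,\ldots,\pm f_n$ for an orthogonal basis
$f_1,\ldots,f_n$. Let $L_0=\{\alpha\in L\mid(\alpha,f_1)\in2\Z\}$. The even
unimodular lattice $L_0+\Z\frac{f_1}2$ contains the roots $f_i/2$, so it arises
by Construction~A from a doubly-even self-dual code. None of the $f_i/2$ lies
in $L_0$. After suitable sign changes of the $f_i$, the lattice $L_0$ is
therefore given by Construction~B, and $L$ is the twisted lattice of the code
considered in~\cite{DGM96}. The triality theorem~\cite{DGM90,DGM96}, which
extends the one in~\cite{FLM}, now reads as follows.

\begin{thm}\label{triality}
If $x\in Q$ lies over a cross, there is an automorphism of $V(L)$ which
interchanges $z$ and $x$ by conjugation.
\end{thm}

The Griess algebra $\G=V(L)_2$ has the commutative product $ab=a_{(1)}b$, the
identity $1=\omega/2$, and an associative bilinear form defined by
$\la a,b\ra{\bf 1}=16\,a_{(3)}b$. An {\it axis\/} is an idempotent $e$ such that
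$2e$ generates the simple Virasoro vertex operator algebra $L(\frac12,0)$. It
satisfies $\la e,e\ra=\la e,1\ra=1$. Multiplication by $e$ is diagonalizable
with eigenvalues among $1$, $0$, $\frac14$, $\frac1{32}$, and its
$1$-eigenspace is ${\bf C}e$. The Miyamoto involution
$\tau(e)\in G$~\cite{Mi} acts on $\G$ by $-1$ on the $\frac1{32}$-eigenspace
and by $+1$ on the other eigenspaces.

Two distinct axes $a_0$, $a_1$ determine a sequence of axes $a_i$, $i\in\Z$,
with $\tau(a_k)a_i=a_{2k-i}$. We use Sakuma's theorem~\cite{Sa}, with the
multiplication tables of~\cite{IPSS}. For a proof which does not assume
positivity, see~\cite{HRS}.

\begin{thm}\label{sakuma}
Two distinct axes $a_0$, $a_1$ generate an algebra of one of the types $NX$ in
Table~\ref{types}, and the sequence $(a_i)$ has period exactly $N$.
\end{thm}

\begin{table}[ht]
\caption{The algebras generated by two axes}\label{types}
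{\small
$$\begin{array}{c|c|l}
\hbox{Type} & 256\,\la a_0,a_1\ra & \hbox{Properties used}\\ \hline
2A & 32 & g=a_0+a_1-8a_0a_1 \hbox{ is an axis, and } 8ga_0=g+a_0-a_1\\
2B & 0 & a_0a_1=0\\
3A & 13 & \\
3C & 4 & \\
4A & 8 & (a_i,a_{i+2}) \hbox{ has type } 2B\\
4B & 4 & (a_0,a_2),\ (a_1,a_3) \hbox{ have type $2A$ with the same third axis } g,\\
 & & \hbox{and } 64\,a_0a_1=a_0+a_1-a_2-a_3+g\\
5A & 6 & (a_i,a_{i+2}) \hbox{ has type } 5A\\
6A & 5 & (a_i,a_{i+3}) \hbox{ has type } 2A
\end{array}$$}
\end{table}

For type $2B$, the two Virasoro algebras commute, and so do the two
multiplication operators and the two involutions.

For $0\neq h\in{\bf R}\otimes L$, let $p_h=h(-1)^2{\bf 1}/(4(h,h))$. These
idempotents span a subalgebra $J\cong S^2\h$ containing $1$. One has
$\la p_h,p_k\ra=2\cos^2\angle(h,k)$, and the form is nondegenerate on $J$. The
kernel of the action of $C$ on $J$ is $Q$. Each pair $\pm\alpha$ of norm $4$
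vectors gives two axes $a_\alpha^+$, $a_\alpha^-$ in $V_L^+$ with
$$a_\alpha^++a_\alpha^-=p_\alpha,\qquad a_\alpha^+a_\alpha^-=0.$$
Their involutions are the two elements of $Q$ over $\alpha+2L$, so that
$\tau(a_\alpha^+)\tau(a_\alpha^-)=z$ (cf.~\cite{Mi}). We call these axes
{\it standard}. They are permuted by $C$. By~\cite{Sh12b}, every other axis of
$V_L^+$ belongs to a sublattice $E\cong\sqrt2E_8$, and its orthogonal projection
to $J$ is $\frac1{16}\sum_{i=1}^8p_{h_i}$ for an orthogonal basis $(h_i)$ of
${\bf R}\otimes E$.

Finally, for $n=32$ the norm $4$ vectors form a spherical $7$-design and
generate $L$, by results of Venkov (see~\cite{Ve,KV}). The design property
implies that the average of the $p_\alpha$ is $\frac1{32}\cdot1$. It also
implies that the $p_\alpha$ span $J$: a real quadratic form vanishing on all
norm $4$ vectors has mean square zero on the sphere.

\medskip

{\it Remarks:\/} The absence of roots is needed in Theorem~\ref{main}(a). For
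$M=E_8^2$ and $M'=D_{16}^+$, there is an isomorphism
$V_M^+\cong V_{M'}^+$~\cite{Sh12a}. It must exchange the roles of the two
nontrivial modules with integral weights. Applying it in both tensor factors
gives $V(M\oplus M)\cong V(M'\oplus M')$.

For the five exceptional lattices of rank $32$, we obtain generators of $G$ but
do not identify $G$ as an abstract group.


\section{Proof of the Theorem}

Write $V=V(L)$. Let $\I$ be the set of involutions $\varphi^{-1}z_{L'}\varphi$,
where $\varphi:V\to V(L')$ is an isomorphism and $z_{L'}$ is the distinguished
involution of $V(L')$. Such a lattice $L'$ has rank $n$ and no roots. By the
facts recalled above, an involution $y\in\I$ determines $L'$ up to isometry. It
also determines an extraspecial group $Q(y)$ and a set of standard axes.
Everything proved for $z$ applies to each $y\in\I$. Our aim is to show that $\I$
is a single conjugacy class. We call $y'\in\I$ {\it adjacent\/} to $y$ if
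$y'\in Q(y)\setminus\{y\}$.

\begin{lem}\label{kernel}
An automorphism of $V$ which fixes $J$ pointwise lies in $Q$. For $n=32$, an
automorphism which fixes all standard axes lies in $\la z\ra$.
\end{lem}
\Pf
Choose a real $h$ with
$(\alpha,h)^2/(2(h,h))\notin\frac1{16}+\frac12\Z$ for all $\alpha\in L$. This
excludes only a set of measure zero. The eigenvalues of $(2p_h)_{(1)}$ on
$V_L^{\tw}$ lie in $\frac1{16}+\frac12\Z$. Those on $V_L^+$ are congruent modulo
$\Z$ to the numbers $(\alpha,h)^2/(2(h,h))$. An automorphism fixing $p_h$
therefore preserves both summands and lies in $C$. If it fixes $J$, it lies
in~$Q$.

For $n=32$, an automorphism fixing all standard axes fixes all $p_\alpha$, and
hence $J$. So it is an element of $Q$, say over $\lambda+2L$, and
$(\lambda,\alpha)$ is even for all $\alpha$ of norm $4$. Since these vectors
generate $L$, we get $\lambda\in2L$.
\eop

\begin{lem}\label{adjacent}
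The involutions adjacent to $z$ are exactly the elements of $Q$ over the crosses
of $L$. Adjacency is symmetric, and adjacent involutions are conjugate.
\end{lem}
\Pf
The elements over crosses belong to $\I$ by Theorem~\ref{triality}. Conversely,
let $x\in\I\cap Q$ lie over $\lambda+2L\neq 2L$. The character $\chi_\tw$ of
$V_L^\tw$ depends only on $n$. Hence all elements of $\I$ have the same graded
trace, namely $\chi_{V_L^+}-\chi_\tw$.

Since $x$ is conjugate to $xz$ in $Q$, its trace on $V_L^\tw$ vanishes. Its trace
on $V_L^+$ is $\chi_{V_L^+}-(\Theta_L-\Theta_\lambda)/(2\eta^n)$, where
$\Theta_L$ is the theta series of $L$ and
$\Theta_\lambda=\sum_{\alpha\in L}(-1)^{(\lambda,\alpha)}q^{(\alpha,\alpha)/2}$.
Comparing the traces gives, in terms of the Jacobi theta constants,
$$\Theta_L-\Theta_\lambda=2\eta^n\chi_\tw
=(\vartheta_2\vartheta_3)^{n/2}+(-1)^{n/8}(\vartheta_2\vartheta_4)^{n/2}.$$
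The modular transformation $\tau\mapsto-1/\tau$ turns this into
$$\Theta_L-\Theta_{\lambda/2+L}
=(\vartheta_3\vartheta_4)^{n/2}+(-1)^{n/8}(\vartheta_2\vartheta_4)^{n/2}
=1-2n\,q+O(q^2),$$
where we used $n/16\geq2$. As $\Theta_L=1+O(q^2)$, the coset $\lambda/2+L$ has
$2n$ vectors of norm $2$. So $\lambda+2L$ is a cross.

An automorphism interchanging $z$ and $x$ maps $Q(z)$ to $Q(x)$. Thus
$z\in Q(x)$, and the remaining statements follow.
\eop

\begin{lem}\label{even}
For $n=32$, any two elements of $\I\cap Q$ commute.
\end{lem}
\Pf
By Lemma~\ref{adjacent}, we have to exclude two crosses $\{\pm f_i\}$ and
$\{\pm g_j\}$ with all $(f_i,g_j)$ odd. We describe a vector $v$ by the
coordinates $(v,f_i)$, whose squares add up to $8(v,v)$. For $v\in L$, all
coordinates have the same parity. Choose the signs of the $f_i$ so that the
coordinates $m_i$ of $g_1$ are positive. From $\sum m_i^2=64$ and the inequality
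$m\leq(m^2+3)/4$ for odd $m>0$, we get $\sum m_i\leq40$.

For $k=2,\ldots,32$, choose the sign of $g_k$ so that $v_k=(g_1-g_k)/2\in L$ has
odd coordinates. Since $v_k$ has norm $4$, they are all $\pm1$. Let $S_k$ be the
set of positions where they are $-1$. The relation $(g_1,v_k)=4$ says
$\sum_i m_i-2\sum_{i\in S_k}m_i=32$, and so $|S_k|\leq4$. For $k\neq l$, the
relation $(v_k,v_l)=2$ says that $S_k$ and $S_l$ differ in $8$ positions. So the
$31$ sets $S_k$ are disjoint and have $4$ elements each. This is impossible with
$32$ positions.
\eop

We now take $n=32$ and turn to the axes. There is an orthogonal decomposition
\begin{equation}\label{dec}
\G\,=\,J\ \oplus\ \bigoplus_{\pm\alpha}{\bf C}\,(a_\alpha^+-a_\alpha^-)\ \oplus\ T,
\end{equation}
where $\alpha$ runs through the norm $4$ vectors and $T$ is the $-1$-eigenspace
of $z$. The space $T$ consists of the ground states of the twisted module. This
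is the special feature of rank $32$, and it means that
\begin{equation}\label{ground}
p_h\,d=\tfrac1{32}\,d\qquad\hbox{for all $h$ and all $d\in T$.}
\end{equation}
In particular, $a_\alpha^+$ and $a_\alpha^-$ have the joint eigenvalues
$(\frac1{32},0)$ and $(0,\frac1{32})$ on $T$. So $a_\alpha^+-a_\alpha^-$ acts on
$T$ as $\frac1{32}\tau(a_\alpha^-)$.

Put $\ell_h(u)=\la u,p_h\ra$ for $u\in\G$. This linear form is $z$-invariant.
By~(\ref{ground}) and the associativity of the form,
\begin{equation}\label{prod}
\ell_h(dd')=\tfrac1{32}\la d,d'\ra\qquad\hbox{for $d$, $d'\in T$.}
\end{equation}
For an axis $a$, the choice $d=d'=a-za$ gives
\begin{equation}\label{basic}
\ell_h(a)-\ell_h(a\cdot za)=\tfrac1{32}\bigl(1-\la a,za\ra\bigr).
\end{equation}
Moreover, Table~\ref{types} shows that for every axis $a$ and every $\alpha$ of
norm $4$,
\begin{equation}\label{int}
\ell_\alpha(a)=\la a,a_\alpha^+\ra+\la a,a_\alpha^-\ra\in\tfrac1{256}\Z_{\geq0}.
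\end{equation}

\begin{lem}\label{perp}
Let $n=32$, and let $g$ be an axis fixed by $z$. There is a vector $\alpha$ of
norm $4$ such that $\ell_\alpha(gu)=0$ for all $u\in\G$. In particular,
$\ell_\alpha(g)=0$.
\end{lem}
\Pf
If $g=a_\beta^\pm$, then $\ell_\alpha(g)=(\alpha,\beta)^2/16$. If $g$ belongs to
$E\cong\sqrt2E_8$, then $\ell_\alpha(g)=(\alpha_E,\alpha_E)/32$. Here $\alpha_E$
is the projection of $\alpha$ to $E^*=\frac12E$, which has integral norm. In
both cases, all values lie in $\frac1{32}\Z_{\geq0}$ and some exceed
$\frac1{32}$. Their average is $\frac1{32}\la g,1\ra=\frac1{32}$. Hence
$\ell_\alpha(g)=0$ for some $\alpha$. By Table~\ref{types}, both pairs
$(g,a_\alpha^\pm)$ then have type $2B$. So $gp_\alpha=0$, and
$\ell_\alpha(gu)=\la u,gp_\alpha\ra=0$.
\eop

\begin{prop}\label{axes}
Let $n=32$, and let $e$ be an axis with $ze\neq e$. Then $e\cdot ze=0$, and
$\tau(e)\tau(ze)$ is an element of $\I$ adjacent to $z$.
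\end{prop}
\Pf
Put $a_0=e$ and $a_1=ze$, so that $za_i=a_{1-i}$. We first exclude all types
other than $2B$ and $4A$. In each case in which an axis $g$ fixed by $z$ occurs,
we take $\ell=\ell_\alpha$ as in Lemma~\ref{perp} and find a contradiction
to~(\ref{int}).

\smallskip\noindent
(1) {\it Types $2A$ and $6A$.} For type $2A$, the third axis $g$ is fixed by
$z$, and $\ell(a_0a_1)=\frac14\ell(a_0)$. Then~(\ref{basic}) gives
$\ell(a_0)=\frac7{192}$, contradicting~(\ref{int}). For type $6A$, the pair
$(a_{-1},a_2)$ is interchanged by $z$ and has type $2A$, which we have just
excluded.

\smallskip\noindent
(2) {\it Type $4B$.} The common third axis $g$ is fixed by $z$. From
$8ga_0=g+a_0-a_2$ we get $\ell(a_0)=\ell(a_2)$, so all $\ell(a_i)$ are equal.
Table~\ref{types} now shows $\ell(a_0a_1)=0$. Then~(\ref{basic}) gives
$\ell(a_0)=\frac{63}{2048}$, contradicting~(\ref{int}).

\smallskip
For the other types, we use the elements
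$$s_{i,j}=a_ia_j-\tfrac1{32}(a_i+a_j).$$
The vector $a_ia_j-\frac1{32}a_j$ has no component in the
$\frac1{32}$-eigenspace of $a_i$. Hence $s_{i,j}$ is fixed by $\tau(a_i)$, and
by symmetry also by $\tau(a_j)$.

\smallskip\noindent
(3) {\it Types $3A$, $3C$ and $5A$.} Here $N$ is odd, and after a shift of the
indices we have $za_i=a_{-i}$. We take $g=a_0$ and put $x_i=\ell(a_i)=x_{-i}$.
For $i\not\equiv0\pmod N$, the product $\tau(a_i)\tau(a_{-i})$ shifts the
indices by $4i$, and a power of it shifts them by $i$. Thus
$s_{-i,i}=s_{0,2i}$. Since $\ell(a_0)=\ell(a_0a_{2i})=0$, we get
$$\ell(a_ia_{-i})=\tfrac1{16}x_i-\tfrac1{32}x_{2i}.$$
The number $\kappa=\la a_i,a_{-i}\ra$ does not depend on $i$,
and~(\ref{basic}) becomes $30x_i+x_{2i}=1-\kappa$. As $x_4=x_1$, the equations
for $i=1$, $2$ give $x_1=(1-\kappa)/31$. But $256(1-\kappa)$ is $243$, $252$ or
$250$, and none of these is divisible by $31$. This contradicts~(\ref{int}).

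\smallskip
Only the types $2B$ and $4A$ remain. We claim that in both cases
\begin{equation}\label{scalar}
\ell_h(e)=\tfrac1{32}\qquad\hbox{for all $h$.}
\end{equation}
For type $2B$, this is~(\ref{basic}). For type $4A$, the elements $s_{i,i+1}$
are permuted transitively by $\la\tau(a_0),\tau(a_1)\ra$, so they all equal
$s=s_{0,1}$. Applying~(\ref{basic}) to $a_0$ and to $a_2$ gives
$$\tfrac{15}{16}\ell_h(a_0)-\ell_h(s)=\tfrac{31}{1024}
=\tfrac{15}{16}\ell_h(a_2)-\ell_h(s).$$
So all $\ell_h(a_i)$ have the same value $x$. The vectors $a_0-a_1$ and
$a_2-a_3$ lie in $T$. They have product $-a_0a_3-a_1a_2$ and inner product
$-\frac1{16}$. Hence~(\ref{prod}) gives $\ell_h(s)+\frac1{16}x=\frac1{1024}$.
Adding the two relations yields $x=\frac1{32}$, which proves the claim.

\smallskip
Since $\la1,p_h\ra=2$, equation~(\ref{scalar}) says that the component of $e$ in
$J$ is $\frac1{64}\cdot1$. By~(\ref{int}), (\ref{scalar}) and
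Table~\ref{types}, the two numbers $\la e,a_\alpha^\pm\ra$ are either both
$\frac1{64}$, or they are $0$ and $\frac1{32}$. Let $R$ be the set of norm $4$
vectors for which the second possibility holds. For $\alpha\in R$, name the two
axes so that $\la e,a_\alpha^-\ra=0$. With $d=e-ze$, the
decomposition~(\ref{dec}) of $e$ is
\begin{equation}\label{form}
e\,=\,\tfrac1{64}\cdot1
+\tfrac1{64}\sum_{\pm\alpha\in R}(a_\alpha^+-a_\alpha^-)+\tfrac12d,
\end{equation}
with one term for each pair $\pm\alpha$. We take norms, using $\la1,1\ra=64$,
and find
$$1=\tfrac1{64}+\tfrac{|R|}{4096}+\tfrac12\bigl(1-\la e,ze\ra\bigr).$$
Thus $|R|=1984$ for type $2B$, and $|R|=2048$ for type $4A$.

For $\alpha\in R$, the axis $a_\alpha^-$ annihilates $e$, and hence also $ze$.
So $\tau(a_\alpha^-)d=d$. Two elements of $Q$ which fix a nonzero vector of $T$
cannot have commutator $z$. Therefore all inner products between vectors of $R$
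are even, and $R/\sqrt2$ consists of roots of an even lattice of rank at
most~$32$. An irreducible simply laced root system of rank $k\leq32$ has $kc$
roots, where $c$ is its Coxeter number. We have $c\leq62$, with equality only
for $D_{32}$. Hence $|R|\leq32\cdot62=1984$, with equality only if $R/\sqrt2$ is
the root system $D_{32}$.

This excludes type $4A$. So $e\cdot ze=0$, and
$$R=\{(\pm f_i\pm f_j)/2\mid i<j\}$$
for orthogonal vectors $f_1,\ldots,f_{32}$ of norm $8$. The $f_i$ lie in $L$ and
are congruent modulo $2L$, so they define a cross.

\smallskip
It remains to identify $y=\tau(e)\tau(ze)$. Multiplications by $e$ and $ze$
commute, and by~(\ref{ground}) their difference maps $p_h$ to
$\frac1{32}(e-ze)$. So $p_h$ is a linear combination of $e$, $ze$ and joint
eigenvectors whose two eigenvalues are equal. All of these are fixed by $y$.
Hence $y\in Q$ by Lemma~\ref{kernel}.

Since $yd=d$, we have $y\neq z$. To see that $y\neq1$, note that $f_1\notin2L$,
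because $L$ has no roots. Choose $\mu\in L$ with $(\mu,f_1)$ odd, and let
$t\in Q$ lie over $\mu+2L$. All $(\mu,f_i)$ are odd. So for $i<j$, exactly one
of the vectors $(f_i\pm f_j)/2$ has odd inner product with $\mu$.
By~(\ref{form}),
$$(e+ze)\cdot td\,=\,\tfrac1{32}\,td
+\tfrac1{1024}\sum_{\pm\alpha\in R}(-1)^{(\mu,\alpha)}\,td\,=\,\tfrac1{32}\,td.$$
Thus $td$ lies in the sum of the joint eigenspaces for $(\frac1{32},0)$ and
$(0,\frac1{32})$. On this space, $y$ acts as $-1$.

We have shown that $y\in Q\setminus\la z\ra$. Therefore $y$ is conjugate in $Q$
to $yz=\tau(e)\,z\,\tau(e)$, which belongs to $\I$.
\eop

\smallskip

{\it Remark:\/} For the Leech lattice, the twisted part of the Griess algebra
does not consist of ground states, and~(\ref{ground}) fails. This is what leaves
room for the Monster. Locating an axis by its projection to $J$ is a technique
from the study of the Monster axes; see~\cite{HS}.

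\medskip

In the second step, we use Proposition~\ref{axes} to compare two elements
of~$\I$.

\begin{prop}\label{connected}
Any two elements of $\I$ commute. If they are distinct, they are adjacent or
have a common neighbor in $\I$. For $n\geq40$, they are always adjacent.
\end{prop}
\Pf
Let $z$ and $z'$ be distinct elements of $\I$. For $n\geq40$, the twisted summand
has no vectors of weight $2$. So $z'$ acts trivially on $\G$, and $z'\in Q$ by
Lemma~\ref{kernel}.

Now let $n=32$. Let $a$ be a standard axis for $z'$, and let $b$ be its partner,
so that $ab=0$ and $z'=\tau(a)\tau(b)$. We claim that $z'$ fixes $c=za$. This is
clear if $c=a$. Otherwise, Proposition~\ref{axes} shows that $ac=0$ and
$y=\tau(a)\tau(c)\in\I$. The involution $\tau(a)$ fixes $b$ and $c$, so it
commutes with $\tau(b)$ and $\tau(c)$. Hence
$$z'c=\tau(b)c,\qquad yb=\tau(c)b,\qquad yz'=\tau(c)\tau(b).$$
Suppose that $z'c\neq c$. Then the pair $(b,c)$ has period $N\geq3$, so also
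$yb\neq b$. We apply Proposition~\ref{axes} to the involution $z'$ and the axis
$c$, and again to the involution $y$ and the axis $b$. It shows that
$$y'=\tau(c)\tau(z'c)=(\tau(c)\tau(b))^2$$
is adjacent to $z'$, and that $\tau(b)\tau(yb)=y'^{-1}=y'$ is adjacent to $y$.
By Lemma~\ref{adjacent}, both $y$ and $z'$ lie in $Q(y')$. So they commute, by
Lemma~\ref{even}. But $(yz')^2=y'\neq1$. This contradiction proves the claim.

The claim says that $zz'z$ fixes all standard axes for $z'$. By
Lemma~\ref{kernel}, we get $zz'z=z'$. So $z$ and $z'$ commute.

It follows that $z$ permutes the standard axes for $z'$. By Lemma~\ref{kernel},
it moves one of them, say $a$. The element $\tau(a)\tau(za)$ belongs to $\I$ and
is adjacent to $z$, by Proposition~\ref{axes}. It lies in $Q(z')$, because both
factors do. Hence it is equal or adjacent to $z'$.
\eop

\medskip

We can now deduce Theorem~\ref{main}. By Proposition~\ref{connected}, the
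adjacency graph on $\I$ is connected. By Lemma~\ref{adjacent}, the set $\I$ is
therefore one conjugacy class of $G$. Each element of $\I$ determines its
lattice, and~(a) follows.

Let $G_0$ be the group generated by $C$ and one triality automorphism for each
cross. The two elements of $Q$ over a cross are conjugate in $Q$, so the
$G_0$-orbit of $z$ contains all neighbors of $z$. This orbit is therefore closed
under adjacency, and it equals $\I$. Since $G_0$ contains the stabilizer $C$ of
$z$, we get $G=G_0$. A triality automorphism does not centralize $z$, and~(b)
follows.

The elements of $\I$ commute, so $Z=\la\I\ra$ is elementary abelian and normal.
Let $n\geq40$. Any two distinct elements $y$, $y'$ of $\I$ are adjacent, so
$yy'$ is conjugate to $y'$ in $Q(y)$. Hence $Z=\I\cup\{1\}$ and
$|G:C|=|\I|=2^r-1$. By Lemma~\ref{adjacent}, the crosses are the nonzero
elements of $Z/\la z\ra$, and there are $2^{r-1}-1$ of them. As $Q$ is
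extraspecial, it induces on $Z$ all transvections with center $z$. Since $G$ is
transitive on $Z\setminus\{1\}$, it induces all transvections of $Z$, and these
generate ${\rm GL}_r(2)$. This proves~(c).
\eop

\end{document}
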